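\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\title[Isometric immersions with singularities in higher codimension]{%
  Isometric immersions with singularities between spheres
  of the same curvature in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{introtheorem}{Theorem}
 \renewcommand{\theintrotheorem}{\Alph{introtheorem}}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
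\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}

\begin{document}
\begin{abstract}
Honda classified the complete fronts of constant curvature $1$ in the unit
sphere in codimension one. We extend this classification to $n$-dimensional
fronts of codimension $p$ with dense regular set. If $2p\le n+1$, every such
front is a developable tube, and this is false whenever $2p\ge n+2$.
In the larger range $p\le n-1$, the front is partitioned into great spheres,
is a tube on a dense connected open set, and is either totally geodesic or
umbilic-free. This range is also optimal.
\end{abstract}
\maketitle

\section*{Introduction}

Let $S^m$ be the unit $m$-sphere, and let $n\ge2$.
An isometric immersion of $S^n$ into $S^{n+p}$ is totally geodesic
\begin{itemize}
\item if $2p\le n$, by O'Neill--Stiel \cite{OS};
\item more generally if $p\le n-1$, by Ferus \cite{Ferus}.
\end{itemize}
For $n=p=2$, Ferus--Pinkall \cite{FP} found nontrivial examples.

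The situation changes when wave front singularities are allowed.
Complete flat fronts in $\R^{n+1}$ were classified by Murata--Umehara
\cite{MU} for $n=2$ and by Honda \cite{Honda2} for $n\ge3$.
For the sphere, Honda \cite{Honda} proved that a complete constant curvature
$1$ front $f:M^n\to S^{n+1}$ is totally geodesic or is an umbilic-free tube
of radius $\pi/2$ about a closed regular curve, so that $M^n$ is $S^n$ or
$S^1\times S^{n-1}$. In view of the theorems of O'Neill--Stiel and Ferus,
we ask: {\it up to which codimension does this classification persist?}

Following Ishikawa \cite{Ishikawa}, a {\it front} is a map $f:M^n\to S^{n+p}$
with a smooth field $\nu$ of normal $p$-planes, its {\it Gauss map}, such that
$(f,\nu)$ is an immersion. It is {\it proper} if its regular points are dense.
A {\it developable tube} over an $r$-manifold is a bundle of great
$(n-r)$-spheres, polar to an $r$-parameter family of $p$-planes whose
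orthogonal complements form a flat bundle (Definition \ref{def:tube}).
For $r=0$ it is a great $n$-sphere, and for $p=r=1$ it is Honda's tube.
Completeness and weak completeness are defined as in \cite{Honda};
see Section \ref{sec:prelim}. Throughout, $M^n$ is connected, $n\ge2$, and all
maps are $C^\infty$. Our main theorem is the following.

\begin{introtheorem}\label{thm:A}
Let $f:M^n\to S^{n+p}$ be a weakly complete constant curvature $1$ front,
assumed proper if $p\ge2$. If $2p\le n+1$, then the Gauss map has constant
rank $r\le p$, and $f$ is a developable tube over an $r$-manifold
$($up to a covering, if $r=n-1)$.
If $f$ is complete, then $M^n$ is an $S^{n-r}$-bundle over a closed
$r$-manifold.
\end{introtheorem}

The case $p=1$ is Honda's theorem. Every $r\le p$ occurs, with
$M^n=S^r\times S^{n-r}$ for $r\ge1$ (Example \ref{ex:product}).
For $p\ge2$, orientability can fail, and properness cannot be omitted
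(Examples \ref{ex:nonori} and \ref{ex:nonproper}).

One might expect Theorem \ref{thm:A} to hold in Ferus' range $p\le n-1$.
It does not, because the spheres can jump in dimension.
The next theorem shows that this is the only way in which it fails.

\begin{introtheorem}\label{thm:B}
Let $f:M^n\to S^{n+p}$ be a weakly complete constant curvature $1$ front,
assumed proper if $p\ge2$, and let $p\le n-1$. Let $r$ be the maximal rank
of $d\nu$, and $U$ the open set where it is attained. Then $r\le p$, and the
following hold.
\begin{enumerate}[\rm(1)]
\item Each connected component of a level set of $\nu$ is a submanifold
with tangent spaces $\ker d\nu$, and $f$ maps it onto a great sphere as a
covering.
\item $U$ is dense and connected, and $f|_U$ is a developable tube over an
$r$-manifold $($up to a covering, if $r=n-1)$.
\item $\rank d\nu\ge n-r+1$ on $M^n\setminus U$. In particular, $f$ is
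totally geodesic or umbilic-free.
\item $f$ is complete if and only if $M^n$ is compact.
\end{enumerate}
\end{introtheorem}

Both bounds on the codimension are optimal in every dimension.

\begin{introtheorem}\label{thm:C}
Let $n\ge2$.
\begin{enumerate}[\rm(1)]
\item If $2p\ge n+2$, there is a compact proper constant curvature $1$ front
$M^n\to S^{n+p}$ whose Gauss map has non-constant rank.
It is therefore not a covering of a developable tube.
\item If $p\ge n$, there is a proper constant curvature $1$ front from the
torus $T^n$ to $S^{n+p}$ which has both umbilic and non-umbilic points.
Its image lies in an open hemisphere, and so contains no great circle.
\end{enumerate}
\end{introtheorem}

The proofs of Theorems \ref{thm:A} and \ref{thm:B} use the bounds on $p$ only
through $r\le p$. For proper fronts they are thus valid in any codimension,
provided that $2r\le n+1$ and $r\le n-1$, respectively.

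The local theory on $U$ rests on classical ideas: flat bilinear forms
\cite{Moore}, and the symmetry of the splitting tensor which underlies
Ferus' theorem (see also \cite{DT}). The difficulty lies at the boundary of
$U$, where limits of the spheres can cross each other. We control these limits
by the uniform estimate of Lemma \ref{lem:estimate}, which comes from the
singular points that each sphere must contain.
The threshold $n\ge2r-1$ also appears in a conjecture of
Beltrametti--Sommese \cite{BS} on complex projective scrolls,
but we use nothing from that theory.

Section \ref{sec:prelim} collects the definitions, and Section \ref{sec:tube}
introduces developable tubes. Theorems \ref{thm:A} and \ref{thm:B} are proved
in Section \ref{sec:class}, and Theorem \ref{thm:C} in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

Put $N=n+p+1$. We write $S(W)$ for the unit sphere of a Euclidean space or
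vector bundle $W$. Let $\Sym$ be the space of symmetric endomorphisms of
$\R^N$, with inner product $\frac12\operatorname{tr}(AB)$. Identifying a
subspace with the orthogonal projection onto it, we regard the Grassmannian
$G_p(\R^N)$ as a submanifold of $\Sym$.

\subsection{Front}
A {\it frontal} is a map $f:M^n\to S^{n+p}$ together with a map
$\nu:M^n\to G_p(\R^N)$ such that $\nu(q)$ is orthogonal to $f(q)$ and to
$df(T_qM)$ for all $q$. A point is {\it regular} if $df$ is injective there,
and {\it singular} otherwise. If the regular points are dense,
$f$ determines $\nu$. A frontal is a {\it front} if
\[
  L=(f,\nu):M^n\longrightarrow S^{n+p}\times\Sym
\]
is an immersion. The metric $|df|^2+|d\nu|^2$ is then called the
{\it lift metric}. Lengths and geodesics in $M^n$ always refer to this metric.

A front is {\it weakly complete} if its lift metric is complete. It is
{\it complete} if $|df|^2$ becomes a complete Riemannian metric after adding
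a compactly supported symmetric tensor. A complete front has compact singular
set. It is also weakly complete, since its lift metric dominates a complete
metric outside a compact set. Every compact front is complete.

Let $V=\nu^\perp$, a bundle of rank $n+1$. For $Y\in T_qM$, define
$B_Y:V_q\to\nu(q)$ by letting $B_Y\xi$ be the $\nu$-component of the
derivative along $Y$ of a section $\xi$ of $V$.
Then $B_Y$ and $d\nu(Y)$ determine each other, and $|d\nu(Y)|$ is the
Hilbert--Schmidt norm of $B_Y$. Moreover,
\begin{equation}\label{eq:sym}
  B_Yf=0,\qquad B_X\,df(Y)=B_Y\,df(X).
\end{equation}

\subsection{Constant curvature}
The bundle $\mathcal E_f=V\cap f^\perp$, with its induced metric and
connection $D$ and the homomorphism $df$, is a coherent tangent bundle in
the sense of Saji--Umehara--Yamada \cite{SUY}. As in \cite{Honda},
$f$ has {\it constant curvature $1$} if
\[
  R^D(X,Y)\xi=\inner{df(Y)}{\xi}df(X)-\inner{df(X)}{\xi}df(Y).
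\]
By the Gauss equation for the subbundle $\mathcal E_f$ of $M^n\times\R^N$,
this is equivalent to
\begin{equation}\label{eq:flat}
  \inner{B_X\xi}{B_Y\zeta}=\inner{B_Y\xi}{B_X\zeta}\qquad(\xi,\zeta\in V),
\end{equation}
that is, to the flatness of $V$. A point of such a front is {\it umbilic}
if $d\nu=0$ there. The next lemma is a standard fact on flat bilinear forms,
and the proof is that of Moore \cite{Moore}.

\begin{lemma}\label{lem:rank}
A constant curvature $1$ frontal satisfies $\rank d\nu\le p$.
\end{lemma}

\begin{proof}
At a given point choose $\xi\in V$ so that $Y\mapsto B_Y\xi$ has maximal rank.
Suppose $B_X\xi=0$. For each $\zeta$ we have $B_X\zeta=B_Y\xi$ for some $Y$,
since otherwise $\xi+s\zeta$ would give a larger rank for small $s\neq0$.
By \eqref{eq:flat},
$|B_X\zeta|^2=\inner{B_Y\xi}{B_X\zeta}=\inner{B_X\xi}{B_Y\zeta}=0$.
So $\ker d\nu$ is the kernel of a linear map into the $p$-plane $\nu$.
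\end{proof}

\section{Developable tubes}\label{sec:tube}

\begin{definition}\label{def:tube}
Let $\Sigma$ be a connected manifold of dimension $r\le n-1$, and
$\gamma:\Sigma\to G_p(\R^N)$ an immersion such that the bundle $\gamma^\perp$
is flat. Let $W\subset\Sigma\times\R^N$ be a subbundle of rank $n-r+1$,
orthogonal to all local sections of $\gamma$ and to their first derivatives.
We call
\[
  f:S(W)\ni(u,x)\longmapsto x\in S^{n+p}
\]
a {\it developable tube} over $\Sigma$, with {\it center} $\gamma$.
\end{definition}

Such a map is a constant curvature $1$ front, whose Gauss map
$\nu(u,x)=\gamma(u)$ has constant rank $r$. It is complete if $\Sigma$ is
closed. If the fiber over $u$ contains a regular point, then $W_u$ consists of
all vectors satisfying the orthogonality condition (see the proof of
Lemma \ref{lem:leaf}). Hence a proper tube is determined by its center.

For $p=r=1$ the center is a regular curve $\pm\gamma$ in $S^{n+1}$, and
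$W=\{\gamma,\gamma'\}^\perp$. This is the tube of \cite{Honda}.
It is orientable, because $\gamma\wedge\gamma'$ orients $W^\perp$.

In the first example, the center consists of the tangent planes of a
submanifold with flat normal bundle. Florit--Freitas \cite{FF} used this
polarity to describe flat submanifolds of codimension two locally.

\begin{example}[Products of spheres]\label{ex:product}
Let $1\le r=p\le n-1$. Fix $t_0<\dots<t_{n+r}$, and put
$\Theta(t)=\prod_j(t-t_j)$. For $z=(z_0,\dots,z_r)\in S^r$ consider the monic
polynomial
\[
  A_z(t)=\sum_{j=0}^r z_j^2\prod_{i\le r,\ i\ne j}(t-t_i).
\]
On the dense set $z_0\cdots z_r\neq0$, its roots $u_a\in(t_{a-1},t_a)$,
$1\le a\le r$, are the classical sphero-conal coordinates.
For $j\le r$ put $m_j=\prod_{i\le r,\,i\neq j}(t_j-t_i)$.
Since $\sum_{j\le r}t_j^i/m_j=0$ for $0\le i<r$, we can choose small
$\lambda_j>0$ for $j>r$, and $\lambda_j$ near $1/m_j$ for $j\le r$, so that
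$\sum_{j}\lambda_jt_j^i=0$ for $0\le i\le r-2$.
Define an embedding $y:S^r\to\R^N$ by
\[
  y_j=\sqrt{\lambda_jm_j}\,z_j\quad(j\le r),\qquad
  y_j=\sqrt{\lambda_jA_z(t_j)}\quad(j>r).
\]
Then $y_j^2=\lambda_jA_z(t_j)$ for all $j$, so
$\partial_ay_j=y_j/(2(u_a-t_j))$, where $\partial_a=\partial/\partial u_a$.
For $a\ne b$ this gives
\[
  \inner{\partial_ay}{\partial_by}=0,\qquad
  2(u_b-u_a)\,\partial_a\partial_by=\partial_ay-\partial_by .
\]
By the Ricci equation, $y$ has flat normal bundle. Its first $r+1$ coordinates
parametrize an ellipsoid, so at each point some shape operator is definite.
Hence $\gamma(z)=dy(T_zS^r)$ is an immersion, and $\gamma^\perp$ is flat.

For a rational function $R(t)$ without poles at the $t_j$, put
\[
  x(z,R)=\left(\frac{y_j^3\,R(t_j)}{\lambda_j^2\,\Theta'(t_j)}
  \right)_{0\le j\le n+r}.
\]
Let $W_z$ be the set of $x(z,R)$ with $R$ a polynomial of degree at most $n-r$.
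The $n$ coordinates $y_j$ with $j>r$ never vanish, so $W$ is a trivial bundle
of rank $n-r+1$. Up to constant factors, $\inner{x}{\partial_ay}$ and
$\inner{\partial_bx}{\partial_ay}$ are
\[
  \sum_j\frac{A_z(t_j)^2R(t_j)}{(u_a-t_j)\Theta'(t_j)}
  \quad\text{and}\quad
  \sum_j\frac{A_z(t_j)^2R(t_j)}{(u_a-t_j)(u_b-t_j)\Theta'(t_j)}.
\]
Both vanish for all $a,b$, because $\sum_jH(t_j)/\Theta'(t_j)=0$ for every
polynomial $H$ of degree at most $n+r-1$. We obtain a developable tube
$S^r\times S^{n-r}\to S^{n+r}$. Finally,
\begin{equation}\label{eq:exJ}
  \partial_ax(z,R)\equiv R(u_a)\,v_a \pmod{W_z},\qquad
  v_a=\tfrac32\,x\bigl(z,(u_a-t)^{-1}\bigr).
\end{equation}
The $v_a$ are independent modulo $W_z$, since $x(z,H/A_z)\neq0$ for every
nonzero polynomial $H$ of degree at most $n$. So the tube is regular wherever
$R(u_1)\cdots R(u_r)\ne0$, and hence is proper.
\end{example}

\begin{example}[A non-orientable tube]\label{ex:nonori}
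Write $\R^{n+3}=\C^2\oplus\R^{n-1}$, and let $c(u)=(e^{iu},e^{3iu})$.
Let $\gamma$ be the real orthogonal complement of $\{c,c'\}$ in $\C^2$, and
let $W=\R c\oplus\R^{n-1}$. As $c,c',c''$ are independent over $\R$, this
defines a proper tube in $S^{n+2}$ over $\R/\pi\Z$.
It is non-orientable, because $c(u+\pi)=-c(u)$.
\end{example}

\begin{example}[Non-proper fronts]\label{ex:nonproper}
Let $M^n$ be any closed hypersurface of
$S^{n-1}\times S^2\subset\R^n\oplus\R^3$.
Put $f(x,y)=(x,0)$ and $\nu(x,y)=0\oplus y^\perp$. The bundle
$V=\R^n\oplus\R y$ is flat, so $f$ is a complete constant curvature $1$ front
in $S^{n+2}$. Every closed manifold which immerses in $\R^{n+1}$ arises in
this way, and $\nu$ need not have constant rank.
\end{example}

\section{Classification of constant curvature $1$ fronts}\label{sec:class}

In this section $f$ is a weakly complete constant curvature $1$ front, proper
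if $p\ge2$, and the maximal rank $r$ of $d\nu$ is at most $n-1$.
If $r=0$, then $f$ is a local isometry from a complete manifold to a great
$n$-sphere, hence a diffeomorphism, and both theorems hold.
So we assume $r\ge1$. Put $\Delta=\ker d\nu$ and $U=\{\rank d\nu=r\}$.
On $U$, the distribution $\Delta$ defines a foliation of dimension $n-r\ge1$.

\subsection{Leaves}
At a point $q\in U$, put
\[
  W=\R f(q)\oplus df(\Delta_q),\qquad E=V_q\cap W^\perp,\qquad
  T=d\nu(T_qM)\subset\Sym .
\]
Since $f$ is a front, $\dim W=n-r+1\ge2$ and $\dim E=\dim T=r$.

\begin{lemma}\label{lem:leaf}
The leaf through $q$ is complete and totally geodesic, and $f$ maps it onto
$S(W)$ as a Riemannian covering. There is a linear map $J:W\to\Hom(T,E)$ such
that at every point $q'$ of this leaf, with $x=f(q')$, the space $dL(T_{q'}M)$
equals
\begin{equation}\label{eq:P}
  P(x)=\{(w+J(x)X,\,X)\,;\ w\in W\cap x^\perp,\ X\in T\}.
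\end{equation}
Moreover, there are an orthonormal basis $\{\epsilon_a\}$ of $T$, unit vectors
$l_a\in W$ and vectors $v_a\in E$ such that
\begin{equation}\label{eq:diag}
  J(x)\epsilon_a=\inner{x}{l_a}v_a\qquad(x\in W,\ 1\le a\le r).
\end{equation}
\end{lemma}

\begin{proof}
Take local coordinates $(u,z)\in\R^r\times\R^{n-r}$ in which $\nu=\nu(u)$.
By \eqref{eq:sym}, $W\subset\bigcap_Y\ker B_Y$. Equality holds at regular
points, again by \eqref{eq:sym}, and everywhere on $U$ if $p=1$, by dimension.
The right-hand side depends only on $u$. Hence $\partial W/\partial z=0$ on a
dense open set, and so $W=W(u)$.
Thus $L$ locally parametrizes an open subset of
\begin{equation}\label{eq:local}
  \{(x,\nu(u))\,;\ x\in S(W(u))\}.
\end{equation}
The germ of the family $(\nu(u),W(u))$ is the same at all points of a leaf.
Identify $T$ with the tangent space of the $u$-space. Let $J(x)X$ be the
$W^\perp$-component of the derivative along $X$ of a section of $W(u)$ through
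$x$. It lies in $E$ because $B_YW=0$, and \eqref{eq:P} follows.

Locally, $L$ maps the leaf onto an open subset of the totally geodesic
submanifold $S(W)\times\{\nu(q)\}$. So the leaf is totally geodesic, and $f$
is a local isometry on it. Suppose a geodesic of $M^n$ stays in the leaf for
$0\le t<t_0$. By continuity \eqref{eq:P} describes $dL(TM)$ at $t_0$ as well,
so $d\nu$ has rank $r$ there. Hence the geodesic never leaves $U$. The leaf is
therefore complete and covers $S(W)$.

The last assertion says that $x\mapsto J(x)\epsilon_a$ has rank at most one
for each vector of some orthonormal basis. This is trivial if $p=1$, and it is
a closed condition on $q\in U$. So we may assume that $q$ is regular.
Then $J_0=J(f(q))$ is invertible. Regard $B_X$ as a function of $X\in T$.
By \eqref{eq:sym} and \eqref{eq:P},
\begin{equation}\label{eq:cod}
  B_XJ(x)Y=B_YJ(x)X\qquad(x\in W,\ X,Y\in T).
\end{equation}
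By \eqref{eq:flat} and \eqref{eq:cod}, the form
$\Omega(X,Y,Z,Z')=\inner{B_XJ_0Y}{B_ZJ_0Z'}$ is totally symmetric.
By \eqref{eq:cod}, each $C_x=J_0^{-1}J(x)$ can be moved from any argument of
$\Omega$ to any other. Hence
\[
  \Omega(C_xC_yX,Y,Z,Z')=\Omega(X,C_xY,C_yZ,Z')=\Omega(C_yC_xX,Y,Z,Z').
\]
The inner product of $T$ is $\inner XZ=\sum_i\Omega(X,Y_i,Z,Y_i)$, where
$\{J_0Y_i\}$ is an orthonormal basis of $E$. So the $C_x$ are self-adjoint and
commute. A common orthonormal eigenbasis gives \eqref{eq:diag}.
\end{proof}

If $x\perp l_a$, then $(0,\epsilon_a)\in P(x)$. So every leaf contains singular
points, and we recover Ferus' theorem.

\subsection{Limits of leaves}\label{sec:limit}
The vectors $v_a$ may be unbounded near the boundary of $U$.
We therefore replace them by the $r$-dimensional space
\[
  \Gamma=\{(\xi,\mu)\in E\oplus\R^r\,;\ \mu_a=\inner{\xi}{v_a}
  \text{ for all } a\}.
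\]
For $x\in W$ define $\omega_x:\Gamma\to E\oplus T$ by
\[
  \omega_x(\xi,\mu)=\Bigl(\xi,\,-\sum_a\mu_a\inner{x}{l_a}\epsilon_a\Bigr).
\]
By \eqref{eq:P} and \eqref{eq:diag}, for $x\in S(W)$ we have the orthogonal
decomposition
\begin{equation}\label{eq:split}
  (V_q\cap x^\perp)\oplus T=P(x)\oplus\omega_x(\Gamma).
\end{equation}

\begin{lemma}\label{lem:estimate}
For each compact set $\mathcal K\subset M^n$ there is a constant $C$ such that
\begin{equation}\label{eq:est}
  |\mu|\le C\,|\omega_x(\xi,\mu)|
\end{equation}
for all $q\in U\cap\mathcal K$, $x\in S(W)$ and $(\xi,\mu)\in\Gamma$.
\end{lemma}

\begin{proof}
The orthogonal projection onto $dL(TM)$ is a smooth function on $M^n$.
Its derivative is bounded on the closed $\pi$-neighborhood of $\mathcal K$,
which is compact by weak completeness. By Lemma \ref{lem:leaf}, the projection
onto $P(x)$ is thus Lipschitz in $x\in S(W)$, uniformly in
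$q\in U\cap\mathcal K$.

Now $(0,\epsilon_a)\in P(x')$ for all $x'\in S(W)\cap l_a^\perp$, and some such
$x'$ lies within distance $\frac\pi2|\inner{x}{l_a}|$ of $x$. So the distance
from $(0,\epsilon_a)$ to $P(x)$ is at most $C|\inner x{l_a}|$.
Since $\omega=\omega_x(\xi,\mu)$ is orthogonal to $P(x)$,
\[
  |\mu_a\inner x{l_a}|=|\inner{\omega}{(0,\epsilon_a)}|
  \le C\,|\inner x{l_a}|\,|\omega|.
\]
This gives $|\mu_a|\le C|\omega|$ when $\inner x{l_a}\neq0$, and for all
$x\in S(W)$ by continuity.
\end{proof}

Let $q_j\in U$ converge to $q\in M^n$. After passing to a subsequence,
$\Delta_{q_j}$ converges to an $(n-r)$-plane $\Lambda\subset\Delta_q$, which we
call a {\it limit plane} at $q$. We may assume that the data
$W,E,T,\epsilon_a,l_a,\Gamma$ at $q_j$ also converge, and we denote the limits
by the same letters. Thus $W=\R f(q)\oplus df(\Lambda)$.
The estimate \eqref{eq:est} passes to the limit, so
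\begin{equation}\label{eq:inj}
  \omega_x\ \text{is injective on $\Gamma$ for every}\ x\in S(W).
\end{equation}
For a unit vector $v\in\Lambda$, the geodesic $\sigma(t)=\exp_q(tv)$ is a limit
of geodesics in leaves. Hence
$f(\sigma(t))=x(t):=(\cos t)f(q)+(\sin t)\,df(v)$. By \eqref{eq:inj}, the
decomposition \eqref{eq:split} remains valid with
$P(x(t))=dL(T_{\sigma(t)}M)$.

Put $\Gamma_0=\{\mu\,;\,(0,\mu)\in\Gamma\}$ and $k=\dim\Gamma_0$.
For $x\in W$ and $X\in T$ put
\[
  \beta_\mu(x,X)=\sum_a\mu_a\inner x{l_a}\inner X{\epsilon_a},\qquad
  K(x)=\{X\,;\ \beta_\mu(x,X)=0\text{ for all }\mu\in\Gamma_0\}.
\]
By \eqref{eq:split} and \eqref{eq:inj},
\begin{equation}\label{eq:K}
  d\nu(T_{\sigma(t)}M)=K(x(t)),\qquad \dim K(x(t))=r-k .
\end{equation}
In particular $\rank d\nu_q=r-k$.

For any $q\in M^n$, let $\psi:T_qM\times T_qM\to\Sym/d\nu(T_qM)$ be the Hessian
of $\nu$ modulo the image of $d\nu$. It is independent of the coordinates.

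\begin{lemma}\label{lem:psi}
Let $\Lambda=\lim\Delta_{q_j}$ be a limit plane at a point $q\notin U$.
\begin{enumerate}[\rm(1)]
\item If $q_j=q+s_jY+o(s_j)$ in local coordinates, where $0\neq s_j\to0$, then
$\psi(\Lambda,Y)=0$.
\item $\psi(\Lambda,T_qM)\neq0$, and $d\nu_q\ne0$.
\item If $\psi(\Lambda,Y)=0$ for some $Y$ with $d\nu(Y)\neq0$, then
$\rank d\nu_q\ge n-r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_j\in\Delta_{q_j}$ converge to $w\in\Lambda$. Then
\[
  0=d\nu_{q_j}(w_j)=d\nu_q(w_j)+s_j\operatorname{Hess}\nu(w,Y)+o(s_j),
\]
and reducing modulo $d\nu(T_qM)$ gives (1).

Let $v\in\Lambda$ be a unit vector. Extend $Y\in T_qM$ to a field $Y(t)$ along
$\sigma$, and put $X(t)=d\nu(Y(t))\in T$. Then $\psi(v,Y)$ is $X'(0)$ modulo
$K(f(q))$. Differentiating $\beta_\mu(x(t),X(t))=0$ for $\mu\in\Gamma_0$,
we find
\begin{equation}\label{eq:crit}
  \psi(v,Y)=0\iff d\nu(Y)\in K(df(v)).
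\end{equation}

Suppose that $\psi(v,T_qM)=0$. By \eqref{eq:crit} and linearity,
$K(x(0))\subset K(x(t))$ for all $t$, and equality holds by \eqref{eq:K}.
For each $a$ some $x(t)$ is orthogonal to $l_a$, and then
$\epsilon_a\in K(x(t))$. Thus $K(x(0))=T$, contrary to $q\notin U$.
So $\psi(v,Y)\ne0$ for some $Y$, and $d\nu(Y)\ne0$ by \eqref{eq:crit}.
This proves (2).

In (3), the vector $X=d\nu(Y)$ lies in $K(x)$ for all $x\in W$, by
\eqref{eq:K} and \eqref{eq:crit}. That is,
\begin{equation}\label{eq:rel}
  \sum_a\mu_a\inner X{\epsilon_a}\,l_a=0\qquad(\mu\in\Gamma_0).
\end{equation}
Choose $b$ with $\inner X{\epsilon_b}\ne0$. As $1\le k\le r$, there is a
nonzero $\mu\in\Gamma_0$ vanishing at $k-1$ indices other than $b$.
By \eqref{eq:inj}, the $l_a$ with $\mu_a\ne0$ span $W$. If $l_b$ is among them,
it is a combination of the others by \eqref{eq:rel}. So $W$ is spanned by at
most $r-k$ vectors, and $r-k\ge n-r+1$.
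\end{proof}

\begin{proposition}\label{prop:dense}
The set $U$ is dense and connected, and $\rank d\nu\ge n-r+1$ on
$M^n\setminus U$.
\end{proposition}

\begin{proof}
For $q\in M^n$ put $\mathcal N_q=\{Y\in T_qM\,;\ \psi(\Delta_q,Y)=0\}$.
Let $Z_{\rho,m}$ be the set of points where $d\nu$ has rank $\rho$ and
$\mathcal N_q$ has codimension $m$. Near a point of $Z_{\rho,m}$, choose
coordinates $(y,z)\in\R^\rho\times\R^{n-\rho}$, and linear coordinates on
$\Sym$, in which $\nu=(y,g(y,z))$. At the points of rank $\rho$, the matrix
$H=\partial g/\partial z$ vanishes and $\mathcal N_q=\ker dH_q$.
Choose $m$ entries of $H$ with independent differentials. Their zero set is
locally a submanifold which contains $Z_{\rho,m}$, and its tangent space at
each $q\in Z_{\rho,m}$ is $\mathcal N_q$.
By second countability, there are countably many submanifolds $M_i$ such that
each $q\in M^n$ lies in some $M_i$ with $T_qM_i=\mathcal N_q$.

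Let $O_0\subset U$ and $O_1\subset M^n$ be nonempty open sets. By the
transversality theorem, there is a smooth path from $O_0$ to $O_1$ transverse
to every $M_i$. Suppose it leaves $U$, for the first time at $q$ and with
velocity $Y$. Then $\mathcal N_q+\R Y=T_qM$. Approaching $q$ along the path, we
obtain by Lemma \ref{lem:psi}\,(1) a limit plane with $\psi(\Lambda,Y)=0$.
Hence $\psi(\Lambda,T_qM)=0$, contrary to Lemma \ref{lem:psi}\,(2).
So the path stays in $U$, which shows that $U$ is dense and connected.

Now let $q\notin U$. By Lemma \ref{lem:psi}\,(2) there is $Y\in T_qM$ with
$d\nu(Y)\ne0$. By density we can choose $q_j\in U$ with $q_j=q+Y/j+o(1/j)$.
Parts (1) and (3) of Lemma \ref{lem:psi} give the inequality.
\end{proof}

\subsection{Level sets of the Gauss map}
Let $h$ be the second fundamental form of $L:M^n\to S^{n+p}\times\Sym$.
The following estimate is needed only for Theorem \ref{thm:B}\,(1).

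\begin{lemma}\label{lem:h}
For each compact set $\mathcal K\subset M^n$ there is a constant $C$ such that
$|h(Y,Y)|\le C\,|Y|\,|d\nu(Y)|$ for all $q\in\mathcal K$ and $Y\in T_qM$.
\end{lemma}

\begin{proof}
Since $U$ is dense, after enlarging $\mathcal K$ it suffices to treat
$q\in U\cap\mathcal K$. All constants below depend only on $\mathcal K$.
Put $x=f(q)$. Let $v\in\Delta_q$ be a unit vector, and let $Y\perp\Delta_q$, so
that $dL(Y)=(J(x)X,X)$ with $X=d\nu(Y)$. We have $h(v,v)=0$. It remains to show
\[
  |h(v,Y)|\le C|X|,\qquad |h(Y,Y)|\le C|X|\,|Y|.
\]

Put $w=df(v)$ and $x(t)=(\cos t)x+(\sin t)w$. Extend $Y$ along $\exp_q(tv)$ by
$dL(Y_t)=(J(x(t))X,X)$. Then $h(v,Y)$ is the projection of $(J(w)X,0)$ to
$\omega_x(\Gamma)$. Its inner product with $\omega_x(\xi,\mu)$ is
$\sum_a\mu_a\inner w{l_a}\inner X{\epsilon_a}$, so the first bound follows from
\eqref{eq:est}.

For the second bound, let $\mathcal Q$ be the space of families of quadratic
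forms
\[
  Q_t(\zeta,X)=\inner{GX}{\zeta}+(\cos t)H_0(X)+(\sin t)H_1(X)
\]
on $E\oplus T$, where $G\in\Hom(T,E)$ and $H_0,H_1$ are quadratic forms on $T$.
Let $|Q|$ be the Euclidean norm of $(G,H_0,H_1)$. Let $P^0(t)$ be the orthogonal
complement of $\omega_{x(t)}(\Gamma)$ in $E\oplus T$, which is the graph of
$J(x(t))$. Let $\|Q\|$ be the maximum of the absolute value of $Q_t$ over all
$t$ and all unit vectors of $P^0(t)$. The null space $\mathcal Q^0$ of this
seminorm has dimension $r^2$, since there $G$ is arbitrary and determines
$H_0,H_1$. We claim that
\begin{equation}\label{eq:Q}
  |Q|\le C\|Q\|\qquad\text{for all } Q\perp\mathcal Q^0 .
\end{equation}

If not, take a sequence of $(q,v)$ along which the best constant diverges, and
pass to the limit as in Section \ref{sec:limit}. By \eqref{eq:inj} the spaces
$P^0(t)$ converge uniformly in $t$. So the seminorms converge, and the null
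space of the limit has dimension greater than $r^2$.
To compute this dimension, complexify, and regard $[\cos t:\sin t]$ as the real
points of $\C P^1$. The maps $\omega_{x(t)}$ define a homomorphism of
holomorphic bundles
\[
  \mathcal A=\Gamma\otimes\mathcal O(-1)\longrightarrow
  \mathcal B=(E\otimes\mathcal O(-1))\oplus(T\otimes\mathcal O).
\]
It is injective at real points by \eqref{eq:inj}. It is injective at non-real
points too, because a real linear form on $\C^2$ which vanishes at such a point
vanishes identically, so a kernel vector would also be one at real points.
We have $\mathcal Q\otimes\C=H^0((S^2\mathcal B)(1))$, where $S^2$ denotes the
symmetric square. By analytic continuation, the null space corresponds to the
sections of $\mathcal I(1)$, where
$\mathcal I=\mathcal A\cdot\mathcal B\subset S^2\mathcal B$.
In the exact sequence
\[
  0\longrightarrow(\textstyle\bigwedge^2\mathcal A)(1)\longrightarrow
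  (\mathcal A\otimes\mathcal B)(1)\longrightarrow\mathcal I(1)\longrightarrow0,
\]
the first term is a sum of copies of $\mathcal O(-1)$ and has no cohomology.
Hence $H^0(\mathcal I(1))\cong H^0(\Gamma\otimes\mathcal B)$ has dimension
$r^2$. This contradiction proves \eqref{eq:Q}.

In \eqref{eq:local}, let $u\in T$ be normal coordinates for the metric
$|d\nu|^2$. Let $\Phi(u):W\to W(u)$ be radial parallel transport. The curve
$s\mapsto(\Phi(sX)x(t),\nu(sX))$ has initial velocity $dL(Y_t)$. Its initial
acceleration is $(\Phi_{XX}\,x(t),\nu_{XX})$, which is quadratic in $X$, and
$\nu_{XX}\perp T$.

The normal space of $L$ at $q$ is the orthogonal sum of $\omega_x(\Gamma)$,
$\nu(q)\oplus0$ and $0\oplus T^\perp$. Extend a unit vector in one of these
summands to a normal field $\eta(t)$ along $\exp_q(tv)$, of the respective form
\[
  \omega_{x(t)}(\xi,\mu),\qquad(\eta_0,0),\qquad(\cos t)(0,\tau).
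\]
By \eqref{eq:est}, $|\eta(t)|\le C$. In each case
$Q_t=\inner{h(Y_t,Y_t)}{\eta(t)}$ has the form
$(\cos t)H_0(X)+(\sin t)H_1(X)$. Since $h$ is bounded on the $\pi$-neighborhood
of $\mathcal K$, we have $\|Q\|\le C$. By \eqref{eq:Q}, $Q$ differs by an
element of $\mathcal Q^0$ from some $Q'$ with $|Q'|\le C$. Therefore
\[
  |\inner{h(Y,Y)}{\eta(0)}|=|Q'_0(J(x)X,X)|\le C|X|\,|Y|. \qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Lemma \ref{lem:rank} gives $r\le p\le n-1$, so the results above apply.

(1) Along a unit speed geodesic $\sigma$, the vector $(\nu\circ\sigma)''$ is the
$\Sym$-component of $h(\sigma',\sigma')$. By Lemma \ref{lem:h},
$|(\nu\circ\sigma)''|\le C|(\nu\circ\sigma)'|$ on compact intervals.
If $\sigma'(0)\in\Delta$, Gronwall's inequality shows that $\nu\circ\sigma$ is
constant. Then $h(\sigma',\sigma')=0$, and $f\circ\sigma$ is a great circle.

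Thus the level set of $\nu$ through $q$ contains $\exp_q(\Delta_q)$.
Near $q$ it is also contained in a submanifold of dimension $\dim\Delta_q$, cut
out by $\rank d\nu_q$ components of $\nu$. So near each of its points it is a
submanifold with tangent space $\Delta$. Each component is complete, and $f$
restricts on it to a totally geodesic isometric immersion.
Hence it covers a great sphere.

(2) By Proposition \ref{prop:dense}, $U$ is dense and connected.
If $r\le n-2$, then $f$ is injective on each leaf by Lemma \ref{lem:leaf},
and we put $U'=U$.

If $r=n-1$, choose a unit vector field tangent to the leaves on the universal
cover $\widetilde U$. Its time $2\pi$ flow and the deck transformations generate
a group of isometries preserving $L$. Since $L$ is locally injective, an element
which moves a given point by a sufficiently small distance fixes a neighborhood
of that point, and so is the identity. The group therefore acts freely and
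properly discontinuously. The quotient $U'$ is covered by $U$, and $L$ descends
to $U'$. On each leaf of $U'$ the map $f$ is injective.

In both cases the leaves of $U'$ are compact. They have trivial holonomy, since
$\nu$ is constant on leaves and injective on small transversals. By Reeb
stability, they are the fibers of a fibration $\varpi:U'\to\Sigma$ over an
$r$-manifold. The map $\nu$ descends to an immersion $\gamma$ of $\Sigma$, and
$W$ descends to a bundle over $\Sigma$. By \eqref{eq:flat} and $B_YW=0$, they
satisfy Definition \ref{def:tube}. The map $(\varpi,f):U'\to S(W)$ is a
bijective local diffeomorphism, which proves (2).

(3) This is contained in Proposition \ref{prop:dense}.

(4) Suppose $f$ is complete. By Lemma \ref{lem:leaf}, each point of $U$ lies
within distance $\pi/2$ of the compact singular set. Since $U$ is dense and the
lift metric is complete, $M^n$ is compact. The converse is clear.
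\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
As $n\ge2$, the condition $2p\le n+1$ implies $p\le n-1$, so Theorem
\ref{thm:B} applies. At a point outside $U$ we would have
\[
  n-r+1\le\rank d\nu\le r-1,
\]
hence $2p\ge2r\ge n+2$. So $U=M^n$, and the first assertion follows from
Theorem \ref{thm:B}\,(2). If $f$ is complete, then $M^n$ is compact.
The leaves are then compact spheres with trivial holonomy, so they are the
fibers of a bundle over a closed $r$-manifold.
\end{proof}

\section{The case of $2p\ge n+2$}\label{sec:sharp}

\subsection{Bending along a plane}
Both examples in Theorem \ref{thm:C} come from a version for fronts of the
composition of isometric immersions. Let $(c,\tau,\eta)$ be an orthonormal frame
of $\R^3$ depending on $u\in S^1=\R/2\pi\Z$. Suppose that
\[
  c'=\theta'\tau,\qquad\tau'=-\theta'c+\kappa\eta
\]
for some $\theta:S^1\to\R/2\pi\Z$ and $\kappa:S^1\to\R$. Fix an orthogonal
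splitting $\R^N=\R^2\oplus\R^{N-2}$, and put $e=(\cos\theta,\sin\theta)$ and
$e^*=(-\sin\theta,\cos\theta)$. Let $F(u):\R^N\to\R^3\oplus\R^{N-2}$ be the
linear isometric embedding which sends $e$ to $c$, sends $e^*$ to $\tau$, and
fixes $\R^{N-2}$. Differentiating gives
\begin{equation}\label{eq:F}
  F'\xi=\kappa\inner{\xi}{e^*}\eta\qquad(\xi\in\R^N).
\end{equation}

\begin{lemma}\label{lem:bend}
Let $g:M^n\to S^{n+p}$ be a constant curvature $1$ front, and put
$\phi(q,u)=\inner{g(q)}{e^*(u)}$ on $M^n\times S^1$. Suppose that $0$ is a
regular value of $\phi$, and that $\kappa\ne0$ wherever $\phi=\phi_u=0$. Then
\[
  \tilde g:\widetilde M=\phi^{-1}(0)\ni(q,u)\longmapsto F(u)g(q)\in S^{n+p+1}
\]
is a constant curvature $1$ front with $\widetilde V=FV$, and
\begin{equation}\label{eq:bend}
  d\tilde g(Y,\dot u)=F\,dg(Y),\qquad
  \widetilde B_{(Y,\dot u)}F\xi=FB_Y\xi+\kappa\,\dot u\inner{\xi}{e^*}\eta .
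\end{equation}
\end{lemma}

\begin{proof}
The formulas follow from \eqref{eq:F} and $\phi=0$. The first shows that
$\tilde g$ is a frontal. Since $\eta$ is orthogonal to the image of $F$, the
second gives \eqref{eq:flat}.

Suppose that $d\tilde g$ and $\widetilde B$ vanish on a tangent vector
$(Y,\dot u)$. Then $Y=0$, because $g$ is a front. If $\dot u\ne0$, then
$\phi_u=0$. Hence $\kappa\neq0$ and $\inner{dg}{e^*}\ne0$. So $e^*$ is not
orthogonal to $V$, and $\widetilde B_{(0,\dot u)}\ne0$, a contradiction.
Thus $\tilde g$ is a front.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
We may compose with a totally geodesic inclusion of spheres. So in each part it
suffices to treat the smallest admissible $p$.

\begin{proof}[Proof of Theorem \ref{thm:C}\,{\rm(1)}]
Put $r=\lceil n/2\rceil\le n-1$, so that the smallest $p$ is $r+1$.
Let $g:S(W)\to S^{n+r}$ be the tube of Example \ref{ex:product}, and consider
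\[
  \iota:W^\perp\ni(z,\xi)\longmapsto\xi\in\R^{n+r+1}.
\]
Choose $z$ with $z_0\cdots z_r\ne0$, and $\xi\in W_z^\perp$ with
$\inner\xi{v_a}\neq0$ for all $a$. By \eqref{eq:exJ}, the orthogonal complement
of the image of $d\iota$ at $(z,\xi)$ consists of the $x(z,R)\in W_z$ with
$R(u_1)=\dots=R(u_r)=0$. Since $\deg R\le n-r\le r$, it has dimension at most
one. So the image of $\iota$ contains a smooth hypersurface.
An affine line which meets this hypersurface transversally still meets it after
a small perturbation. Hence a nonempty open set of $2$-dimensional subspaces
$\Pi\subset\R^{n+r+1}$ satisfies
\begin{enumerate}[(a)]
\item $\Pi\cap W_{z^*}^\perp\ne0$ for some $z^*\in S^r$.
\end{enumerate}
By Sard's theorem, and because $W$ has rank at least $2$, almost every $\Pi$
satisfies
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item $g$, as a map into $\R^{n+r+1}$, is transverse to $\Pi^\perp$;
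\item $\Pi\cap W_z^\perp=0$ for all $z$ in a fixed countable dense subset of
$S^r$.
\end{enumerate}
Fix $\Pi$ with all three properties, and take it as the plane $\R^2$.
Let $c$ be a small circle of length $\pi$, traversed twice with unit speed, so
that $\theta=u$ and $\kappa=\sqrt3$.

On $\widetilde M=\phi^{-1}(0)$ we have $\phi_u\ne0$ unless $g\in\Pi^\perp$.
By (b), Lemma \ref{lem:bend} applies, and the set $\{g\in\Pi^\perp\}\times S^1$
is empty or a hypersurface of the compact manifold $\widetilde M$.
Off this set the projection $\widetilde M\to S(W)$ is a local diffeomorphism.
So $\tilde g$ is proper, and the points lying over the set in (c) are dense
in $\widetilde M$.

At such a point $e^*$ is orthogonal to $g$, but not to $W_z$.
By \eqref{eq:bend}, the kernel of $d\tilde\nu$ consists of the vectors $(Y,0)$
with $Y\in\Delta$ and $\inner{dg(Y)}{e^*}=0$. It has dimension $n-r-1$, so
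$d\tilde\nu$ has rank $r+1$.

On the other hand, by (a) there is $u^*$ with $e^*(u^*)\perp W_{z^*}$.
The $(n-r)$-sphere $S(W_{z^*})\times\{u^*\}$ then lies in $\widetilde M$, and
$\tilde\nu$ is constant on it. So $d\tilde\nu$ has rank at most $r$ there.
The component of $\widetilde M$ containing this sphere is the required front.
\end{proof}

\begin{remark}
For even $n\ge4$, this front has maximal rank $n/2+1$, and rank at most $n/2$ at
some point. So equality occurs in Theorem \ref{thm:B}\,(3). We do not know the
best lower bound when the maximal rank exceeds $n/2+1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:C}\,{\rm(2)}]
For small $\delta>0$ put
\[
  \hat c=(1,\ \delta\cos u,\ \delta\sin^3u),\qquad
  \hat\tau=(0,\ -1,\ 3\sin u\cos u),
\]
so that $\hat c'=\delta(\sin u)\hat\tau$. Let $(c,\tau)$ be the Gram--Schmidt
orthonormalization of $(\hat c,\hat\tau)$, and let $\eta=c\times\tau$. Then
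\[
  \theta'=\delta\,(\sin u)\,|\hat c\times\hat\tau|/|\hat c|^2
\]
is an odd periodic function. So we can take $\theta$ real-valued and periodic,
with $|\theta|<\pi/2$. The function $\kappa$ is a nonvanishing multiple of
$\det(\hat c,\hat\tau,\hat\tau')=-3\cos2u$. Thus $\kappa(\pi/4)=0$, while
$\kappa\ne0$ wherever $\theta'=0$.

We construct proper constant curvature $1$ fronts
$g_i:T^i\times\R^{n-i}\to S^{n+i}$, $0\le i\le n$, such that $g_i$ is a positive
multiple of
\[
  \bigl(1,\ \bar g_i(u_1,\dots,u_i),\ y_{i+1},\dots,y_n\bigr)
\]
for some $\bar g_i:T^i\to\R^{2i}$. For $i=0$ this is the open hemisphere.
Given $g_i$, bend it along the plane of the first coordinate and $y_{i+1}$,
with parameter $u=u_{i+1}$. The equation $\phi=0$ reads
$y_{i+1}=\tan\theta(u)$. On this set $\partial\phi/\partial y_{i+1}\ne0$, and
$\phi_u$ vanishes only where $\theta'=0$. So Lemma \ref{lem:bend} applies, and
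the new front is proper.
The bending replaces $(1,y_{i+1})$ by $c/\cos\theta$, whose first coordinate is
positive. Dividing by this coordinate, reordering, and rescaling the variables
$y_{i+2},\dots,y_n$, we obtain $g_{i+1}$.

The front $g_n:T^n\to S^{2n}$ lies in an open hemisphere. By \eqref{eq:bend}, a
point is umbilic exactly when $\kappa(u_1)=\dots=\kappa(u_n)=0$.
So $(\pi/4,\dots,\pi/4)$ is umbilic, and $(0,\dots,0)$ is not.
\end{proof}

\end{document}
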